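\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theoremmain}{Theorem~\ref{thm:main}}
\newtheorem*{theoremcyclic}{Theorem~\ref{thm:cyclic}}
\newtheorem*{theoremlens}{Theorem~\ref{thm:lens}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}

\title{Stabilized Legendrian knots are virtually flexible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in dimension three, one stabilization of each sign is enough to make Legendrian knots flexible in finite covers. Suppose that two Legendrian links are isotopic after many stabilizations, and that some class in $H^1$ is nonzero on all of their components. Then after a single stabilization of each sign, their preimages are isotopic in every sufficiently large cyclic cover dual to that class. The same is true for families of links. For homotopically nontrivial stabilized knots in a closed hyperbolic manifold, this reduces Legendrian isotopy in finite covers to smooth topology and the classical invariants. We give examples showing that the statement is sharp, and we show that in every universally tight lens space, arbitrarily many distinct primitive Legendrian knots can have isotopic lifts to $S^3$.
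\end{abstract}

\section{Introduction}

A Legendrian knot has a smooth isotopy class and two classical invariants, and since Chekanov's work \cite{C} it has been known that these do not determine it. Stabilization erodes the difference. Fuchs and Tabachnikov proved that knots with the same smooth type and classical invariants become Legendrian isotopic once enough zigzags have been added to both \cite{FT}. How many are needed depends sharply on the dimension. In contact manifolds of dimension at least five, Murphy showed that a single stabilization suffices \cite{Mu}. In dimension three, Etnyre and Honda showed that no fixed number does, even in $S^3$ \cite{EH2}.

When the ambient manifold is not simply connected, a knot may also be studied through its covers. Licata took this approach in lens spaces \cite{L}. She lifted a primitive knot to $S^3$, where Sabloff's differential graded algebra is defined \cite{Sa}, and then kept track of the covering transformations. This raises a general question: how much of a Legendrian knot survives in a finite cover? Smooth versions of the question for lens spaces were studied by Manfredi \cite{Ma}.

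In this paper we answer the question for stabilized knots of infinite order. After passing to a finite cover, these behave as stabilized Legendrians do in higher dimensions. Write $S_\pm$ for the two stabilizations and $S=S_+S_-$, applied to every component of a link. Two links $\Lambda^0$ and $\Lambda^1$ are \textit{stably isotopic} if $S^N\Lambda^0$ and $S^N\Lambda^1$ are Legendrian isotopic for some $N$. By \cite{FT}, this is a soft condition. In a rational homology sphere, for instance, it holds for two knots exactly when their smooth types and classical invariants agree.

Here is our main result.

\begin{theoremmain}
Let $\Lambda^0$ and $\Lambda^1$ be stably isotopic Legendrian links in a closed contact three-manifold $M$.
\begin{enumerate}
\item Suppose that $M$ is hyperbolic, or more generally that it is irreducible and not a graph manifold. If no component of $\Lambda^0$ is null-homotopic, then the full preimages of $S\Lambda^0$ and $S\Lambda^1$ are Legendrian isotopic in some finite cover of $M$.
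\item For any $M$, if $\Lambda^0$ is a knot of infinite order in $\pi_1(M)$, then in some finite cover a component of the preimage of $S\Lambda^0$ is Legendrian isotopic to a component of the preimage of $S\Lambda^1$.
\end{enumerate}
\end{theoremmain}

No assumption is made on the contact structure. The main interest is in the universally tight case, where no cover contains an overtwisted disc. There are parallel statements for stabilizations of one sign and for transverse knots.

Theorem~\ref{thm:main} is deduced from a result about cyclic covers. An isotopy which uses $N$ stabilizations lifts to one which uses up to $Nd$ stabilizations on each component in a cover of degree $d$. We show that a bounded number will do.

\begin{theoremcyclic}
Let $\Lambda^0$ and $\Lambda^1$ be stably isotopic Legendrian links in a contact three-manifold $M$, and let $u\in H^1(M;\Z)$ be nonzero on every component. Let $\pi_d:M_d\to M$ be the $d$-fold cyclic cover dual to $u$. There is a constant $K$ such that for all sufficiently large $d$,
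\[
S^K\pi_d^{-1}(\Lambda^0)\simeq S^K\pi_d^{-1}(\Lambda^1)
\qquad\text{and}\qquad
\pi_d^{-1}(S\Lambda^0)\simeq \pi_d^{-1}(S\Lambda^1).
\]
The same holds for compact families of links.
\end{theoremcyclic}

The proof occupies Section~\ref{sect:proof}. Instead of performing the lifted isotopy everywhere at once, we perform it in a slab of bounded width which travels once around $M_d$. Zigzags are needed only near the ends of the region that has been swept. They can be collected behind the slab and used again in front of it.

The examples in Section~\ref{sect:ex} show that Theorem~\ref{thm:main} fails if the stabilization is omitted, if only one sign is used, or if the knots are null-homotopic. They also show that the degree of the cover cannot be bounded in advance. Finally, they settle the question for the setting of \cite{L}.

\begin{theoremlens}
Let $L(p,q)$, $p\geq2$, carry its universally tight contact structure, and let $m\geq1$, $n\geq 2$. There are $n$ primitive Legendrian knots in $L(p,q)$, with the same smooth type and classical invariants, whose lifts to $S^3$ are Legendrian isotopic, but which are pairwise non-isotopic and remain so after fewer than $m$ further stabilizations.
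\end{theoremlens}

The closest earlier argument is that of Etnyre and Honda, who pass zigzags from one summand of a connected sum to another \cite{EH2}. For knots that differ by a local summand, Theorem~\ref{thm:cyclic} follows at once from their observation, and all of our examples rest on their classification of connected sums. The new point is that zigzags can be reused for an arbitrary isotopy. Cutting off a contact Hamiltonian is the standard device for fragmenting an isotopy \cite{Ba}, and large covers have been used before to create room in contact topology, for instance in \cite{NP}.

Our results concern covers, and they do not classify knots in $M$ itself. We also leave open whether the first part of Theorem~\ref{thm:main} holds for links of infinite order in closed graph manifolds.

\section{Background}

Contact structures are cooriented, links are compact and oriented, and all maps are smooth. Ambient manifolds have no boundary, but they need not be compact unless we say so. We refer to \cite{Ge} for general background.

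\subsection{Basic definitions}

Let $\xi=\ker\alpha$ be a contact structure on $M$ with Reeb field $R$. A function $H$ determines the contact vector field $X_H=HR+Y_H$, where $Y_H\in\xi$ is characterized by
\begin{equation}\label{eq:ham}
d\alpha(Y_H,v)=-dH(v)\quad\text{for all } v\in\xi.
\end{equation}
Every Legendrian isotopy is induced by the flow of a compactly supported time-dependent function $H_t$. Indeed, the velocity of the isotopy prescribes the values of $H_t$ along the link, and any extension of these values will serve. If the isotopy depends on a parameter in a compact manifold, then $H_t$ can be chosen to depend smoothly on that parameter.

Let $B$ be the closed unit ball in $(\R^3,\ker(dz-y\,dx))$, and let $I$ be its intersection with the oriented $x$-axis.

\begin{definition}
A \textit{chart} for a Legendrian link $\Lambda$ is a coorientation-preserving contact embedding of $B$ in $M$ under which the preimage of $\Lambda$ is $I$. The \textit{stabilization} $S_\pm$ replaces $I$ by an arc whose front has one positive or negative zigzag, and which agrees with $I$ near $\partial B$.
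\end{definition}

We identify a chart with its image. Our signs are chosen so that $S_\pm$ lowers $\tb$ by one and changes $\rot$ by $\pm1$.

From now on, $\sigma$ denotes one of the three operations $S_+$, $S_-$ and $S=S_+S_-$. For a link, $\sigma\Lambda$ is obtained by applying $\sigma$ once to each component.

\subsection{Families}

Let $X$ be a compact connected manifold. A \textit{family} is a collection $\Lambda=\{\Lambda_x\}_{x\in X}$ of unparametrized Legendrian links depending smoothly on $x$. We write $\Lambda\simeq\Lambda'$ if two families are homotopic through such families. When $X$ is a point this is Legendrian isotopy, and a reader interested only in that case may ignore the parameter throughout.

\begin{definition}
A finite set of disjoint charts \textit{pins} a family if each of them is a chart for every $\Lambda_x$, and every component of $\Lambda_x$ meets at least one of them. A \textit{pinned family} is a family together with such a set, with exactly one chart on each component.
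\end{definition}

Since $X$ is connected, the way in which the charts are distributed among the components does not depend on $x$, and neither does their cyclic order on a component. We stabilize a family by inserting zigzags in charts which pin it.

\begin{lemma}\label{lem:slide}
Let $Q$ be a set of charts pinning a family, and insert zigzags in the charts of $Q$. The homotopy class of the resulting family depends only on the total numbers of positive and of negative zigzags placed on each component.
\end{lemma}

\begin{proof}
For a single link this is well known \cite{FT}, and the proof works with parameters. Within one chart, zigzags may be reordered and made arbitrarily small by an isotopy which does not depend on $x$. Let $Z$ and $Z'$ be consecutive charts on a component. The oriented arc of $\Lambda_x$ from the center of $Z$ to the center of $Z'$ depends smoothly on $x$. By the Legendrian neighborhood theorem with parameters, these arcs have standard neighborhoods of uniform size, whose coordinates agree up to translation with those of $Z$ and $Z'$ near the two ends. Translating in these coordinates moves small zigzags from $Z$ to $Z'$ for all $x$ at once. In this way all the zigzags on a component can be gathered in one prescribed chart.
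\end{proof}

\begin{definition}
Two pinned families $\Lambda^0$ and $\Lambda^1$ are \textit{$\sigma$-stably homotopic} if $\sigma^N\Lambda^0\simeq\sigma^N\Lambda^1$ for some $N\geq1$. For single links we say \textit{$\sigma$-stably isotopic}, and we omit $\sigma$ when $\sigma=S$.
\end{definition}

The two families need not be pinned by the same charts.

\subsection{Cyclic covers}\label{sect:covers}

Represent $u\in H^1(M;\Z)$ by a map $f:M\to\R/\Z$. The \textit{$d$-fold cyclic cover dual to $u$} is
\[
M_d=\{(y,\theta)\in M\times\R/d\Z \mid f(y)=\theta \bmod 1\},
\]
with the projection $\pi_d$ to $M$ and the pulled back contact form. We regard $\theta$ as a function from $M_d$ to $\R/d\Z$.

Let $c$ be a knot in $M$ with $u(c)\neq0$. Each component $\ell$ of $\pi_d^{-1}(c)$ covers $c$ with degree equal to the order of $u(c)$ in $\Z/d$. We denote this degree by $\deg\ell$, so that
\begin{equation}\label{eq:deg}
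\deg \ell\geq d/|u(c)|.
\end{equation}
The preimage of a pinned family is pinned by the lifts of its charts, and $\deg\ell$ of these lie on $\ell$. Thus $\pi_d^{-1}(\sigma\Lambda)$ is obtained from $\pi_d^{-1}(\Lambda)$ by applying $\sigma^{\deg\ell}$ to each component $\ell$.

\subsection{Two examples}

The jet space $J^1(S^1)$ models a neighborhood of any Legendrian knot. Each of its connected finite covers is again $J^1(S^1)$.

The lens space $L(p,q)$ is the quotient of $S^3$ by a free unitary action of $\Z/p$, and it inherits a universally tight contact structure. A knot in $L(p,q)$ is \textit{primitive} if it generates the fundamental group. In that case its preimage in $S^3$ is a knot, called its \textit{lift}. A standard neighborhood of the lift is the $p$-fold cover of a standard neighborhood of the knot.

\section{Stabilization and connected sums}

We recall three results about Legendrian knots in dimension three. The first explains the meaning of stable isotopy. The other two are used only for the examples.

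\begin{proposition}[\cite{FT}; \cite{DG}, Theorem 4.1]\label{prop:FT}
If two Legendrian knots in a contact three-manifold are smoothly isotopic, then some iterated stabilization of one is Legendrian isotopic to some iterated stabilization of the other.
\end{proposition}

In a rational homology sphere, a knot has rational classical invariants $\tb_\Q$ and $\rot_\Q$, which change under stabilization in the usual way \cite{BE}. If these agree for the two knots in Proposition~\ref{prop:FT}, then both knots receive the same number of zigzags of each sign. The knots are therefore stably isotopic.

\begin{proposition}[\cite{EH2}]\label{prop:sum}
Let $\mathcal K=\mathcal K_1\#\cdots\#\mathcal K_n$ be a decomposition into prime pieces of a knot type in a closed tight contact three-manifold. Two Legendrian connected sums $L_1\#\cdots\#L_n$ and $L_1'\#\cdots\#L_n'$, with $L_i$ and $L_i'$ of type $\mathcal K_i$, are Legendrian isotopic if and only if the tuples of summands are related by a sequence of the following moves: shifting a stabilization from one summand to another, and permuting summands of the same type.
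\end{proposition}

\begin{proposition}[\cite{EH1}]\label{prop:torus}
Let $a>b>1$ be coprime. Legendrian $(-a,b)$ torus knots in $S^3$ are determined by $\tb$ and $\rot$, and each is an iterated stabilization of one with the maximal value $\tb=-ab$. The rotation numbers of the maximal ones are $\pm(a-b-2bk)$ for integers $0\leq k<(a-b)/b$.
\end{proposition}

\section{Flexibility in finite covers}

\subsection{Statements}

We restate the theorems of the introduction for a general $\sigma$.

\begin{theorem}\label{thm:main}
Let $\Lambda^0$ and $\Lambda^1$ be $\sigma$-stably isotopic Legendrian links in a closed contact three-manifold $M$.
\begin{enumerate}
\item If $M$ is irreducible and not a graph manifold, and no component of $\Lambda^0$ is null-homotopic, then the preimages of $\sigma\Lambda^0$ and $\sigma\Lambda^1$ are Legendrian isotopic in some finite regular cover.
\item If $\Lambda^0$ is a knot of infinite order in $\pi_1(M)$, then in some finite cover a component of the preimage of $\sigma\Lambda^0$ is Legendrian isotopic to a component of the preimage of $\sigma\Lambda^1$.
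\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cyclic}
Let $\Lambda^0$ and $\Lambda^1$ be $\sigma$-stably homotopic pinned families in a contact three-manifold $M$, and let $u\in H^1(M;\Z)$ be nonzero on every component. There is a constant $K$ such that for all sufficiently large $d$,
\begin{enumerate}
\item $\sigma^K\pi_d^{-1}(\Lambda^0)\simeq \sigma^K\pi_d^{-1}(\Lambda^1)$;
\item $\pi_d^{-1}(\sigma\Lambda^0)\simeq \pi_d^{-1}(\sigma\Lambda^1)$.
\end{enumerate}
\end{theorem}

Before turning to the proofs, we record some consequences. Two links \textit{virtually} have a property if their full preimages have it in some finite cover. Call a link \textit{doubly stabilized} if it is isotopic to $S\Lambda$ for some $\Lambda$.

\begin{corollary}\label{cor:class}
Let $M$ be a closed hyperbolic three-manifold with any contact structure. Two doubly stabilized links with no null-homotopic components are virtually Legendrian isotopic if and only if they are virtually stably isotopic. If $M$ is a rational homology sphere, then two homotopically nontrivial, doubly stabilized knots with the same smooth type, $\tb_\Q$ and $\rot_\Q$ are virtually Legendrian isotopic.
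\end{corollary}

\begin{proof}
Pass to a finite cover in which the preimages are stably isotopic. They are still doubly stabilized, say $S\Lambda^0$ and $S\Lambda^1$. Then $\Lambda^0$ and $\Lambda^1$ are stably isotopic, and Theorem~\ref{thm:main} applies. The converse is immediate, and the last statement follows from Proposition~\ref{prop:FT}.
\end{proof}

\begin{corollary}\label{cor:trans}
Let $T^0$ and $T^1$ be transverse knots which become transversely isotopic after each is stabilized $N$ times. Under the topological hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:cyclic}(2), the corresponding conclusion holds, with transverse isotopy, for the knots obtained by stabilizing $T^0$ and $T^1$ once.
\end{corollary}

\begin{proof}
Write $T^i$ as the positive transverse push-off of a Legendrian knot $\Lambda^i$. Then $S_-$ does not change the push-off, and $S_+$ stabilizes it. Two Legendrian knots have isotopic push-offs exactly when they become isotopic after negative stabilizations (\cite{EH1}, Theorem 2.10). After replacing each $\Lambda^i$ by a suitable $S_-^{k_i}\Lambda^i$, we may therefore assume that $S_+^N\Lambda^0\simeq S_+^N\Lambda^1$. Apply the theorems with $\sigma=S_+$ and take push-offs in the cover.
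\end{proof}

\begin{corollary}\label{cor:pattern}
Let $P^0$ and $P^1$ be stably isotopic links in $J^1(S^1)$ whose components have nonzero winding number. There is a $p_0$ with the following property. For every $L(p,q)$ with $p\geq p_0$ and every primitive Legendrian knot $C\subset L(p,q)$, the satellites of $C$ with patterns $SP^0$ and $SP^1$ have Legendrian isotopic preimages in $S^3$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:cyclic}(2) to $J^1(S^1)$, whose $p$-fold cover is a standard neighborhood of the lift of $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Here we assume Theorem~\ref{thm:cyclic}, which is proved in Section~\ref{sect:proof}. We need two facts about the fundamental group $G$ of a closed orientable three-manifold $M$; see \cite{AFW} for both.

\begin{enumerate}
\item[(A)] If $M$ is irreducible and not a graph manifold, then $G$ is torsion-free and virtually residually finite rationally solvable \cite{A,PW}. That is, there are finite index subgroups $G_0\supset G_1\supset\cdots$ of $G$, normal in $G_0$ and with trivial intersection, such that each map $G_i\to G_i/G_{i+1}$ factors through $H_1(G_i;\Z)/\text{torsion}$.
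\item[(B)] Every cyclic subgroup of $G$ is separable \cite{H,St}. By Scott's criterion \cite{Sc}, a compact subset of the corresponding cover embeds in some intermediate finite cover of $M$.
\end{enumerate}

\begin{proof}[Proof of part (1)]
Let $g\in G$ represent a component of $\Lambda^0$. Some power of $g$ is a nontrivial element of $G_0$, so it lies in $G_i\setminus G_{i+1}$ for some $i$. By (A), this power is nonzero in $H_1(G_i;\Q)$. Choose a finite index normal subgroup $\Gamma$ of $G$ contained in the groups $G_i$ obtained in this way from all the components.

Each such $g$ has a power in $\Gamma$ which is nonzero in $H_1(\Gamma;\Q)$. The same is true of every conjugate of $g$, because conjugation is an automorphism of $\Gamma$. So in the cover $M_\Gamma$, every component of the preimage of $\Lambda^0$ is rationally nontrivial in homology. Avoiding finitely many hyperplanes, we may choose $u\in H^1(M_\Gamma;\Z)$ which is nonzero on all of them.

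Let $\widetilde\Lambda^i$ be obtained from the preimage of $\Lambda^i$ by applying $\sigma^{k-1}$ to each component which covers its image $k$ times. Then $\sigma\widetilde\Lambda^i$ is the preimage of $\sigma\Lambda^i$. An isotopy from $\sigma^N\Lambda^0$ to $\sigma^N\Lambda^1$ lifts to $M_\Gamma$ and matches components of equal degree. Adding further zigzags to matching components shows that $\widetilde\Lambda^0$ and $\widetilde\Lambda^1$ are $\sigma$-stably isotopic.

By Theorem~\ref{thm:cyclic}(2), the preimages of $\sigma\widetilde\Lambda^0$ and $\sigma\widetilde\Lambda^1$ are isotopic in a cyclic cover of $M_\Gamma$. Restrict the isotopy to one component of this cover, and lift it to a finite cover which is regular over $M$.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $g$ represent $\Lambda^0$, and let $\widehat M$ be the cover corresponding to $\langle g\rangle\cong\Z$. The knot $\Lambda^0$ lifts homeomorphically to a knot $\widehat\Lambda^0$. The isotopy from $\sigma^N\Lambda^0$ to $\sigma^N\Lambda^1$ lifts to an isotopy from $\sigma^N\widehat\Lambda^0$ to $\sigma^N\widehat\Lambda^1$, for some homeomorphic lift $\widehat\Lambda^1$ of $\Lambda^1$.

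Apply Theorem~\ref{thm:cyclic}(2) in $\widehat M$, with $u$ a generator of $H^1(\widehat M;\Z)$. For large $d$, the preimages of $\sigma\widehat\Lambda^0$ and $\sigma\widehat\Lambda^1$ are isotopic knots in the cover of $M$ corresponding to $\langle g^d\rangle$. The isotopy has compact image, and by (B) this image embeds in a finite cover of $M$. There it gives the required isotopy.
\end{proof}

\section{Proof of Theorem~\ref{thm:cyclic}}\label{sect:proof}

\subsection{Setup and overview}

Choose $N\geq1$ such that the families $A^0=\sigma^N\Lambda^0$ and $A^1=\sigma^N\Lambda^1$ are homotopic. Here $A^i$ is obtained by inserting the zigzags in the charts of $\Lambda^i$. There are functions $H_{t,x}$, for $t\in[0,1]$ and $x\in X$, supported in a fixed compact set, whose flows $\phi_{t,x}$ satisfy
\[
\phi_{1,x}(A^0_x)=A^1_x .
\]
We use tildes for preimages and pullbacks in $M_d$.

We first deform the identity of $M_d$ to $\widetilde\phi_{1,x}$ in such a way that at each stage, the map agrees with one of these two outside of two slabs of bounded width. Applying these maps to $\widetilde A^0$ gives a homotopy during which almost all of the zigzags stand still. We then delete the stationary zigzags, and use Lemma~\ref{lem:slide} to join the resulting pieces together.

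Fix a base point $x_0\in X$ and the following constants, none of which depends on $d$:
\begin{itemize}
\item $\rho$ is the maximum of $|df(X_{H_{t,x}})|$ over all points of $M$, all $t$ and all $x$;
\item $\delta$ bounds the variation of a real lift of $f$ on each chart of $\Lambda^0$ and $\Lambda^1$;
\item $\omega$ bounds the variation of a real lift of $f$ along one circuit of any component of $A^0_{x_0}$, from any starting point;
\item $U$ is the maximum of $|u(c)|$ over the components $c$;
\item $r$ is an integer with $r\geq \omega+2\rho+\delta$.
\end{itemize}
Set
\[
C=4r+6,\qquad K=NC,
\]
and assume from now on that $d>UK$. By Equation~\ref{eq:deg}, every component $\ell$ of $\widetilde A^0_x$ has
\begin{equation}\label{eq:long}
\deg\ell>K\geq C.
\end{equation}

\subsection{Cutting off the isotopy}

Let $\beta:\R\to[0,1]$ be a nondecreasing function which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $a\in[0,d]$, define a function on $\R/d\Z$ by
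\[
\chi_a(\theta)=\sum_{j\in\Z}\big(\beta(\theta+jd)-\beta(\theta+jd-a)\big).
\]
The sum is locally finite and nondecreasing in $a$. It vanishes for $a=0$, and it telescopes to $1$ for $a=d$. Hence $0\leq\chi_a\leq1$. Away from the set
\[
W_a=[0,1]\cup[a,a+1]\subset\R/d\Z,
\]
every term is $0$ or $1$, so $\chi_a$ is locally constant there with values in $\{0,1\}$.

The function $\chi_a(\theta)\widetilde H_{t,x}$ has compact support in $M_d$. Let $\Psi_{a,x}$ be the time-one map of its flow. Then $\Psi_{0,x}$ is the identity and $\Psi_{d,x}=\widetilde\phi_{1,x}$.

\begin{lemma}\label{lem:speed}
Along any trajectory of this flow, $\theta$ changes with speed at most $\rho$.
\end{lemma}

\begin{proof}
Write $\chi=\chi_a(\theta)$ and $H=\widetilde H_{t,x}$. Equation~\ref{eq:ham} gives
\[
X_{\chi H}=\chi X_H+H\chi_a'(\theta)\,Y_\theta .
\]
It also gives $d\theta(Y_\theta)=-d\alpha(Y_\theta,Y_\theta)=0$. Therefore $d\theta(X_{\chi H})=\chi\, d\theta(X_H)$, and this has absolute value at most $\rho$.
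\end{proof}

Define
\[
L_{a,x}=\Psi_{a,x}(\widetilde A^0_x).
\]
As $a$ runs from $0$ to $d$, the families $L_a=\{L_{a,x}\}_{x\in X}$ form a homotopy from $\widetilde A^0$ to $\widetilde A^1$.

Since $\widetilde\Lambda^0$ is pinned, the components of $\widetilde A^0_x$ can be labeled consistently in $x$. Using $\Psi_{a,x}$, we label the components of all the links $L_{a,x}$ by the same symbols $\ell$.

\subsection{Quiet charts}

\begin{definition}
Let $i\in\{0,1\}$, and let $Z$ be a lift to $M_d$ of a chart of $\Lambda^i$. We say that $Z$ is \textit{quiet at $a$} if $\chi_a$ is identically equal to $i$ on an open set containing the closed $\rho$-neighborhood of $\theta(Z)$.
\end{definition}

Distinct charts which are quiet at the same $a$ are disjoint. For lifts of charts of the same family this is clear, and otherwise $\chi_a(\theta)$ takes different values on them.

\begin{lemma}\label{lem:quiet}
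If $Z$ is quiet at $a$, then for every $x$ the intersection $L_{a,x}\cap Z$ is the standard arc $\sigma^N I$.
\end{lemma}

\begin{proof}
Let $y\in Z$. By Lemma~\ref{lem:speed}, the trajectory which ends at $y$ at time one stays in an open set where $\chi_a(\theta)\equiv i$. If $i=0$, the trajectory is constant, so $\Psi_{a,x}^{-1}(y)=y$. If $i=1$, it is a trajectory of $\widetilde H_{t,x}$, so $\Psi_{a,x}^{-1}(y)=\widetilde\phi_{1,x}^{-1}(y)$. In both cases $L_{a,x}$ agrees with $\widetilde A^i_x$ in $Z$.
\end{proof}

Suppose that $Z$ is quiet throughout an interval of values of $a$. By continuity, the label of the component passing through $Z$ is the same for all these $a$ and all $x$. We say that $Z$ \textit{lies on} this component.

\begin{lemma}\label{lem:count}
Let $k\in\{1,\dots,d-1\}$. On each component $\ell$ there lie at least $\deg\ell-C$ charts which are quiet for all $a\in[k-1,k+1]$.
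\end{lemma}

\begin{proof}
We may count at the parameter $x_0$, and we omit it from the notation. Let $c$ be the component of $A^0$ covered by $\ell$. Parametrize it by $\gamma:\R/\Z\to M$ so that $\gamma(0)$ lies in its chart. Choose $s\in[0,1)$ so that $\phi_1(\gamma(s))$ lies in the chart of the component $\phi_1(c)$ of $A^1$. Let $\widetilde\gamma:\R/(\deg\ell)\Z\to M_d$ be a lift of $\gamma$ which parametrizes $\ell$.

For $a\in[k-1,k+1]$, the sets $W_a$ are contained in
\[
W=[0,1]\cup[k-1,k+2].
\]
Call $n\in\Z/(\deg\ell)$ \textit{clear} if $\theta_n=\theta(\widetilde\gamma(n))$ is at distance greater than $r$ from $W$.

We have $\theta_n=\theta_0+n\,u(c)$. Since $\deg\ell$ is the order of $u(c)$ in $\Z/d$, these points of $\R/d\Z$ are distinct and differ by integers. The $r$-neighborhoods of the two intervals in $W$ contain at most $2r+2$ and $2r+4$ of them. So all but at most $C$ values of $n$ are clear.

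Suppose that $n$ is clear. On some open interval containing the closed $r$-neighborhood of $\theta_n$, the function $\chi_a(\theta)$ is continuous in $a\in[k-1,k+1]$ and $\theta$, and takes values in $\{0,1\}$. It is therefore constant there.

If the constant is $0$, let $Z_n$ be the lift of the chart of $c$ which contains $\widetilde\gamma(n)$. Then $\theta(Z_n)$ is within $\delta$ of $\theta_n$, so $Z_n$ is quiet. It lies on $\ell$ because $\Psi_a$ fixes $\widetilde\gamma(n)$.

If the constant is $1$, consider the point $\widetilde\gamma(n+s)$. Its $\theta$-coordinate is within $\omega$ of $\theta_n$, so its trajectory stays within $\omega+\rho$ of $\theta_n$. Hence
\[
\Psi_a(\widetilde\gamma(n+s))=\widetilde\phi_1(\widetilde\gamma(n+s)).
\]
This point belongs to a lift $Z_n$ of the chart of $\phi_1(c)$, so that $\theta(Z_n)$ is within $\omega+\rho+\delta$ of $\theta_n$. By the choice of $r$, the chart $Z_n$ is quiet, and it lies on $\ell$.

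Within each of the two cases, different values of $n$ give different preimages of a single point of $M$, and hence different charts. Charts from different cases are distinct because $\chi_a(\theta)$ takes different values on them.
\end{proof}

\subsection{Reusing the zigzags}

For each component $\ell$, fix an integer $m_\ell\geq K$. We will take $m_\ell=K$ to prove the first statement of the theorem. For the second we will take $m_\ell=\deg\ell$, which is allowed by Equation~\ref{eq:long}.

Let $Q$ be a set of charts which are quiet at $a$, and let $q_\ell(Q)$ be the number of them lying on $\ell$. Call $Q$ \textit{ample} if $q_\ell(Q)\geq\deg\ell-C$ for every $\ell$. In that case $q_\ell(Q)\geq1$ by Equation~\ref{eq:long}, and the integer
\[
e_\ell(Q)=m_\ell+N\big(q_\ell(Q)-\deg\ell\big)
\]
is at least $K-NC=0$.

\begin{definition}
Let $Q$ be an ample set of charts which are quiet at $a$. Let $L_a[Q]$ be the family obtained from $L_a$ by replacing the arc $\sigma^NI$ with $I$ in each chart of $Q$. Define $\Theta(a,Q)$ to be the homotopy class of the family obtained from $L_a[Q]$ by applying $\sigma$ exactly $e_\ell(Q)$ times to each component $\ell$, in charts of $Q$.
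\end{definition}

By Lemma~\ref{lem:quiet}, $L_a[Q]$ is a family of embedded Legendrian links pinned by $Q$. By Lemma~\ref{lem:slide}, $\Theta(a,Q)$ is well defined.

\begin{lemma}\label{lem:theta}
Let $Q$ be an ample set of charts which are quiet at $a$.
\begin{enumerate}
\item If $Q'\subset Q$ is also ample, then $\Theta(a,Q')=\Theta(a,Q)$.
\item If the charts of $Q$ are quiet throughout $[a,b]$, then $\Theta(a,Q)=\Theta(b,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The family $L_a[Q']$ is obtained from $L_a[Q]$ by applying $\sigma^N$ in each chart of $Q\setminus Q'$. So $\Theta(a,Q')$ is obtained from $L_a[Q]$ by applying $\sigma$ to $\ell$ a total of
\[
N\big(q_\ell(Q)-q_\ell(Q')\big)+e_\ell(Q')=e_\ell(Q)
\]
times, in charts of $Q$. Lemma~\ref{lem:slide} gives the first claim.

For the second claim, the homotopy from $L_a$ to $L_b$ is stationary in the charts of $Q$. It therefore remains a homotopy through embedded Legendrian links when the arcs in those charts are replaced.
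\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
For $k=1,\dots,d$, let $Q_k$ be the set of charts which are quiet throughout $[k-1,k]$. By Lemma~\ref{lem:count}, each $Q_k\cap Q_{k+1}$ is ample, and so is each $Q_k$. For $k<d$, Lemma~\ref{lem:theta} gives
\[
\Theta(k-1,Q_k)=\Theta(k,Q_k)=\Theta(k,Q_k\cap Q_{k+1})=\Theta(k,Q_{k+1}).
\]
It also gives $\Theta(d-1,Q_d)=\Theta(d,Q_d)$. Hence $\Theta(0,Q_1)=\Theta(d,Q_d)$.

Let $Q^i$ be the set of all lifts of charts of $\Lambda^i$. Since $\chi_0\equiv0$ and $\chi_d\equiv1$, the charts quiet at $0$ are exactly those of $Q^0$, and the charts quiet at $d$ are exactly those of $Q^1$. Thus $Q_1\subset Q^0$ and $Q_d\subset Q^1$, and therefore
\[
\Theta(0,Q^0)=\Theta(d,Q^1).
\]
Now $L_0[Q^0]=\pi_d^{-1}(\Lambda^0)$ and $L_d[Q^1]=\pi_d^{-1}(\Lambda^1)$. In both cases $q_\ell=\deg\ell$, so that $e_\ell=m_\ell$.

We conclude that $\pi_d^{-1}(\Lambda^0)$ and $\pi_d^{-1}(\Lambda^1)$ become homotopic after $\sigma^{m_\ell}$ is applied to each component $\ell$. The choice $m_\ell=K$ proves the first statement. By Section~\ref{sect:covers}, the choice $m_\ell=\deg\ell$ proves the second.
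\end{proof}

\section{Examples}\label{sect:ex}

Most of our examples are made by tying in local knots of the kind used in \cite{EH2}. Fix $e\geq1$. For $j\geq1$, let $\mathcal T_j$ be the torus knot of type $(-(je+e+1),\,je+1)$. By Proposition~\ref{prop:torus}, $\mathcal T_j$ has exactly two representatives $P_j^\pm$ with maximal $\tb$. Their rotation numbers are $\pm e$, and
\[
S_+^eP_j^-\simeq S_-^eP_j^+ .
\]
For $1\leq i\leq n$, let
\[
B_i=P_1^-\#\cdots\#P_{i-1}^-\#P_i^+\#P_{i+1}^-\#\cdots\#P_n^- .
\]
For $i\neq k$, shifting zigzags between summands gives
\[
P_i^+\#S_+^eP_k^-\simeq P_i^+\#S_-^eP_k^+\simeq S_-^eP_i^+\#P_k^+\simeq S_+^eP_i^-\#P_k^+ ,
\]
and hence
\begin{equation}\label{eq:B}
S_+^eB_i\simeq S_+^eB_k .
\end{equation}

In a tight rational homology sphere, $\tb_\Q$ is bounded above in each knot type \cite{BE}. Define the \textit{depth} of a Legendrian knot to be the amount by which its $\tb_\Q$ falls short of this maximum.

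\begin{lemma}\label{lem:sign}
Consider connected sums of Legendrian knots of the types $\mathcal T_j$, possibly with one further prime summand in a tight rational homology sphere other than $S^3$. Suppose that the sum of the depths of the summands is less than $e$. Then for each $j$, the number of summands of type $\mathcal T_j$ with positive rotation number is an invariant of the Legendrian knot.
\end{lemma}

\begin{proof}
The moves in Proposition~\ref{prop:sum} preserve the sum of the depths, so every summand always has depth less than $e$. A knot of type $\mathcal T_j$ and depth $h<e$ has rotation number within $h$ of $\pm e$, and so this number is nonzero. Shifting a stabilization changes it by one, and therefore cannot change its sign.
\end{proof}

\subsection{The hypotheses are needed}

In the first three examples, $O$ is the zero section of $J^1(S^1)$. To distinguish knots in a cover of $J^1(S^1)$, we identify the cover with a standard neighborhood of the unknot with $\tb=-1$ in $S^3$. The preimage of $O\#B$ in the $d$-fold cover then becomes the sum $B^{\#d}$ of $d$ copies of $B$.

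\textbf{The stabilization cannot be omitted.} Take $n=2$. The knots $O\#B_1$ and $O\#B_2$ are stably isotopic by Equation~\ref{eq:B}. Their preimages become $B_1^{\#d}$ and $B_2^{\#d}$, in which all summands have depth zero. By Lemma~\ref{lem:sign}, they are not isotopic for any $d$.

\textbf{The degree cannot be bounded.} The preimages of $S(O\#B_1)$ and $S(O\#B_2)$ become $S^dB_1^{\#d}$ and $S^dB_2^{\#d}$, of total depth $2d$. These are not isotopic when $2d<e$.

\textbf{Both signs are needed.} Ozsv\'ath and Stipsicz found Legendrian twist knots $E_0$ and $E_1$ of type $m(7_2)$, with $\tb=1$ and $\rot=0$, whose positive transverse push-offs are not isotopic \cite{OS}. The knots $O\#E_0$ and $O\#E_1$ are stably isotopic by Proposition~\ref{prop:FT}. We claim that the preimages of $S_-^k(O\#E_0)$ and $S_-^k(O\#E_1)$ are not isotopic for any $k$ and $d$.

These preimages become $S_-^{kd}E_i^{\#d}$. A twist knot has genus one, so by the Bennequin inequality every summand satisfies $\tb-\rot\leq1$. The sum of these quantities equals $d$, and it is preserved by the moves of Proposition~\ref{prop:sum}. So equality always holds in each summand, and no summand is ever a positive stabilization. Only negative zigzags can be shifted. These do not change the transverse push-offs of the summands, which proves the claim.

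\textbf{Null-homotopic knots must be excluded.} Let $M$ be a closed irreducible manifold with a universally tight contact structure. Take $e\geq3$, and place $SB_1$ and $SB_2$ in a Darboux ball. An isotopy between components of their preimages in any cover would lift to the universal cover. That cover is the standard $S^3$ or the standard $\R^3$ \cite{El1,El2}, and there Lemma~\ref{lem:sign} shows that no such isotopy exists.

\textbf{A cover is needed in closed manifolds.} Let $M$ be a hyperbolic rational homology sphere with a tight contact structure, and let $C$ be a Legendrian knot of depth zero which is smoothly isotopic to a simple closed geodesic. The knots $S(C\#B_1),\dots,S(C\#B_n)$ are pairwise non-isotopic when $e\geq3$, by Lemma~\ref{lem:sign}. By Theorem~\ref{thm:main}, their preimages are all isotopic in some finite cover.

\subsection{Knots in lens spaces}

Corollary~\ref{cor:pattern} applies to arbitrary patterns, but it requires $p$ to be large. For local knots, any nontrivial cover already provides enough zigzags.

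\begin{theorem}\label{thm:lens}
Let $L(p,q)$, $p\geq2$, carry its universally tight contact structure, and let $m\geq1$, $n\geq 2$. There are $n$ stably isotopic primitive Legendrian knots in $L(p,q)$ whose lifts to $S^3$ are Legendrian isotopic, but which are pairwise non-isotopic and remain so after fewer than $m$ further stabilizations.
\end{theorem}

\begin{proof}
Let $C$ be a Legendrian knot of depth zero which is smoothly the core of a Heegaard solid torus. Take $e=2m$ and set
\[
\Lambda_i=S_+^m(C\#B_i),\qquad i=1,\dots,n .
\]
These knots are primitive, and they are stably isotopic by Equation~\ref{eq:B}. In particular, they have the same smooth type and classical invariants. After fewer than $m$ further stabilizations, the sum of the depths of the summands is still less than $e$. Lemma~\ref{lem:sign} then shows that the knots are pairwise non-isotopic.

The lift of $\Lambda_i$ is $S_+^{pm}(\widetilde C\#B_i^{\#p})$, where $\widetilde C$ is the lift of $C$. Since $pm\geq e$, we can slide $e$ positive zigzags to one copy of $B_i$ and use Equation~\ref{eq:B} to replace that copy by $B_k$. The zigzags are still present afterwards, so we can move them to the next copy and repeat. After $p$ steps we arrive at the lift of $\Lambda_k$.
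\end{proof}

\begin{thebibliography}{AFW15}

\bibitem[Ago13]{A}
I.~Agol.
\newblock The virtual Haken conjecture.
\newblock {\em Doc. Math.}, 18:1045--1087, 2013.
\newblock With an appendix by I.~Agol, D.~Groves and J.~Manning.

\bibitem[AFW15]{AFW}
M.~Aschenbrenner, S.~Friedl and H.~Wilton.
\newblock {\em 3-manifold groups}.
\newblock European Mathematical Society, 2015.

\bibitem[BE12]{BE}
K.~Baker and J.~Etnyre.
\newblock Rational linking and contact geometry.
\newblock In {\em Perspectives in analysis, geometry, and topology}, Progr. Math. 296, pages 19--37. Birkh\"auser, 2012.

\bibitem[Ban97]{Ba}
A.~Banyaga.
\newblock {\em The structure of classical diffeomorphism groups}.
\newblock Kluwer, 1997.

\bibitem[Che02]{C}
Yu.~Chekanov.
\newblock Differential algebra of Legendrian links.
\newblock {\em Invent. Math.}, 150:441--483, 2002.

\bibitem[DG09]{DG}
F.~Ding and H.~Geiges.
\newblock Handle moves in contact surgery diagrams.
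\newblock {\em J. Topol.}, 2:105--122, 2009.

\bibitem[Eli92]{El1}
Ya.~Eliashberg.
\newblock Contact 3-manifolds twenty years since J.~Martinet's work.
\newblock {\em Ann. Inst. Fourier}, 42:165--192, 1992.

\bibitem[Eli93]{El2}
Ya.~Eliashberg.
\newblock Classification of contact structures on $\R^3$.
\newblock {\em Internat. Math. Res. Notices}, 1993(3):87--91.

\bibitem[EH01]{EH1}
J.~Etnyre and K.~Honda.
\newblock Knots and contact geometry I: torus knots and the figure eight knot.
\newblock {\em J. Symplectic Geom.}, 1:63--120, 2001.

\bibitem[EH03]{EH2}
J.~Etnyre and K.~Honda.
\newblock On connected sums and Legendrian knots.
\newblock {\em Adv. Math.}, 179:59--74, 2003.

\bibitem[FT97]{FT}
D.~Fuchs and S.~Tabachnikov.
\newblock Invariants of Legendrian and transverse knots in the standard contact space.
\newblock {\em Topology}, 36:1025--1053, 1997.

\bibitem[Gei08]{Ge}
H.~Geiges.
\newblock {\em An introduction to contact topology}.
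\newblock Cambridge University Press, 2008.

\bibitem[Ham01]{H}
E.~Hamilton.
\newblock Abelian subgroup separability of Haken 3-manifolds and closed hyperbolic $n$-orbifolds.
\newblock {\em Proc. London Math. Soc.}, 83:626--646, 2001.

\bibitem[Lic09]{L}
J.~Licata.
\newblock Invariants for Legendrian knots in lens spaces.
\newblock arXiv:0901.4226, 2009.

\bibitem[Man13]{Ma}
E.~Manfredi.
\newblock Lift in the 3-sphere of knots and links in lens spaces.
\newblock arXiv:1312.1256, 2013.

\bibitem[Mur12]{Mu}
E.~Murphy.
\newblock Loose Legendrian embeddings in high dimensional contact manifolds.
\newblock arXiv:1201.2245, 2012.

\bibitem[NP10]{NP}
K.~Niederkr\"uger and F.~Presas.
\newblock Some remarks on the size of tubular neighborhoods in contact topology and fillability.
\newblock {\em Geom. Topol.}, 14:719--754, 2010.

\bibitem[OS10]{OS}
P.~Ozsv\'ath and A.~Stipsicz.
\newblock Contact surgeries and the transverse invariant in knot Floer homology.
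\newblock {\em J. Inst. Math. Jussieu}, 9:601--632, 2010.

\bibitem[PW18]{PW}
P.~Przytycki and D.~Wise.
\newblock Mixed 3-manifolds are virtually special.
\newblock {\em J. Amer. Math. Soc.}, 31:319--347, 2018.

\bibitem[Sab03]{Sa}
J.~Sabloff.
\newblock Invariants of Legendrian knots in circle bundles.
\newblock {\em Commun. Contemp. Math.}, 5:569--627, 2003.

\bibitem[Sco78]{Sc}
P.~Scott.
\newblock Subgroups of surface groups are almost geometric.
\newblock {\em J. London Math. Soc.}, 17:555--565, 1978.

\bibitem[Ste68]{St}
P.~Stebe.
\newblock Residual finiteness of a class of knot groups.
\newblock {\em Comm. Pure Appl. Math.}, 21:563--583, 1968.

\end{thebibliography}

\end{document}
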